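# Universality of the functional decomposition problem for polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any field and for any $r,s\ge 2$, every affine variety is the space of decompositions of a birational polynomial map into maps of degrees $r$ and $s$. Deciding whether such a decomposition exists is therefore exactly as hard as solving polynomial equations over the field. Already for quartic maps the problem is NP-complete over finite fields. By the recent solution of Hilbert's tenth problem over $\mathbb Q$, it is undecidable over $\mathbb Q$. The same holds for Cremona transformations. In contrast, for maps without base points in characteristic zero, a decomposition is determined by a factor of the Jacobian.

***Keywords:*** Functional decomposition - Polynomial maps - Cremona transformations - Undecidability.

## 1. Introduction

This paper concerns the problem of recognizing whether a polynomial map is a composition of two maps of lower degree. Given $h:\mathbb A^n\to\mathbb A^n$ of degree $rs$ over a field $K$, the *functional decomposition problem* asks whether the set
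$$\mathrm{Dec}_{r,s}(h)=\{(f,g):\ h=f\circ g,\ \deg f=r,\ \deg g=s\}/\sim$$
is non-empty. Here $f,g$ are polynomial self-maps of $\mathbb A^n$, taken up to affine changes of the intermediate coordinates. For $n=1$ in characteristic zero this set has at most one element, by the theory founded by Ritt [18]. Kozen and Landau [12] and von zur Gathen [7] showed how to compute it in polynomial time.

In several variables, much of the interest comes from cryptography. The public key of the 2R scheme of Patarin and Goubin [15] is a quartic map whose two quadratic factors are secret. Ye, Lam and Dai [22] attacked it by differentiating $h$, and Faugère and Perret [6] extended the method to all degrees. Its correctness on generic instances was proved in certain low degrees by Faugère, von zur Gathen and Perret [5], and for homogeneous quartic maps by Zhao, Feng and Gao [23]. Recent improvements appear in [9]. All of these algorithms need non-degeneracy assumptions on the input.

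Much less is known about arbitrary inputs. The hardness result usually quoted is that of Dickerson [4], who proved that a very general decomposition problem is NP-hard. There the degrees and the shape of the factors are part of the input, so the result does not apply to self-maps of fixed degree, such as those of the 2R scheme. Zhao, Feng and Gao [23, Section 7] describe the general problem as widely open, and ask about the existence and the complexity of an algorithm for it.

Here we determine the complexity of deciding whether $\mathrm{Dec}_{r,s}(h)$ is empty, for every field and every $r,s\geq2$. The answer is the same as the one found for tensor rank by Shitov [20] and by Schaefer and Štefankovič [19]. It follows from a universality theorem for the sets $\mathrm{Dec}_{r,s}(h)$.

Two known ideas enter the proof. One is the description of varieties by invariant subspaces, as in Reineke's theorem on quiver Grassmannians [17]. The other is the classical link between invariant subspaces and divisors of matrix polynomials [8]. We prove the versions that we need.

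### 1.1 Statement of results

The degree of a polynomial map, or of a matrix of polynomials, is the largest degree of an entry.

**Definition 1.1.** Let $h:\mathbb A^n\to\mathbb A^n$ be a polynomial map of degree $rs$ over $K$, and let $K'\supseteq K$ be a field. A *decomposition of type $(r,s)$ over $K'$* is a pair of polynomial self-maps $f,g$ of $\mathbb A^n$ over $K'$ with $h=f\circ g$, $\deg f\le r$ and $\deg g\le s$. It is *equivalent* to $(f\circ\sigma^{-1},\sigma\circ g)$ for every affine automorphism $\sigma$. The set of classes is $\mathrm{Dec}_{r,s}(h)(K')$.

Both degree bounds are then equalities, so these are the *degree proper* decompositions of [23]. Some such condition is needed, because $h=(h\circ\sigma^{-1})\circ\sigma$ for every non-linear automorphism $\sigma$.

**Theorem 1 (Main Theorem).** *Let $K$ be a field, let $r,s\ge2$, and let $X\subseteq\mathbb A^v$ be defined by $c$ equations of degree at most $2$ over $K$. Put $n=17v+2c+27$. There are a birational polynomial map $h:\mathbb A^n\to\mathbb A^n$ of degree $rs$, and maps $f_\gamma,g_\gamma$ depending affinely on $\gamma\in\mathbb A^v$, such that*
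$$X(K')\longrightarrow \mathrm{Dec}_{r,s}(h)(K'),\qquad \gamma\longmapsto (f_\gamma,g_\gamma),$$
*is a bijection for every field $K'\supseteq K$. The coefficients of $h$ are integral affine-linear functions of the coefficients of the equations. For fixed $r,s$ they are computable in polynomial time.*

Adding unknowns turns any system of equations into a quadratic one defining an isomorphic variety, so the hypothesis on $X$ is no restriction.

**Corollary 2.** *Fix a field $K$ and $r,s\ge2$. The following problems are equivalent under polynomial-time many-one reductions.*

1. *Decide whether a system of polynomial equations has a solution in $K$.*
2. *Decide whether a polynomial self-map of an affine space, of degree $rs$, has a decomposition of type $(r,s)$ over $K$.*

*The reduction to the second problem produces only birational maps.*

**Corollary 3.** *Let $K$ be a number field and $r,s\ge 2$. For some fixed $n$, no algorithm decides whether a birational polynomial self-map of $\mathbb A^n_K$ of degree $rs$ has a decomposition of type $(r,s)$ over $K$.*

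Corollary 3 uses the negative solution of Hilbert's tenth problem over $\mathbb Q$ [14], in the stronger form of the preprints [1, 2]. Nothing else in the paper depends on these works. The table lists the main cases, each valid already for $r=s=2$.

| Field $K$ | Deciding $\mathrm{Dec}_{r,s}(h)(K)\neq\emptyset$ | Reference |
|---|---|---|
| any field | NP-hard | Example 4.1 |
| $\mathbb F_q$ | NP-complete | Example 4.1 |
| $\mathbb R$ | $\exists\mathbb R$-complete | Example 4.1 |
| $\mathbb F_q(t)$, $\mathbb R(t)$ | undecidable | Example 4.2 |
| number fields | undecidable, with $n$ fixed | Corollary 4.4 |

*Table 1.1: The complexity of functional decomposition.*

**Remark 1.2.** The equality $h=f\circ g$ is an identity of polynomials. It is equivalent to equality of functions on $K^n$ when $|K|>rs$. We do not treat identities modulo $x_i^2=x_i$, the Boolean case raised in [23], or factors of unbounded degree. The results concern the worst case and say nothing about the security of random keys.

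## 2. Preliminaries

We write $Dh$ for the Jacobian matrix of a map $h$ and $J_h$ for its determinant. The standard basis vectors are $e_j$. A square matrix of polynomials is *nonsingular* if its determinant is not the zero polynomial.

If $h=f\circ g$ is dominant, then $g_1,\dots,g_n$ are algebraically independent and $g$ determines $f$. The polynomial ring $K[g]$ then carries a second degree function $\deg_g$, the degree with respect to the $g_i$. The condition $\deg f\le r$ says that $\deg_g h_i\le r$ for all $i$.

We will use three elementary facts, valid in every characteristic. Here $N,L$ are nonsingular matrices of polynomials and $\pi$ is an irreducible polynomial.

* **(F1)** Suppose that $\pi^e$ divides a column of $NL$, and that $\pi$ has multiplicity $e'\le e$ in $\det N$. Then $\pi^{e-e'}$ divides the same column of $L$, because $\det N\cdot L=\mathrm{adj}(N)NL$. The transposed statement holds for the rows of $N$.
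* **(F2)** If the homogeneous part of $L$ of degree $\deg L$ is nonsingular, then multiplying a non-zero matrix by $L$, on either side, raises its degree by exactly $\deg L$.
* **(F3)** Polynomials with non-zero Jacobian determinant are algebraically independent.

We now translate the equations of $X$ into linear algebra. For $\gamma\in K^v$ let $\tilde\gamma=(1,\gamma_1,\dots,\gamma_v)^t$. Write the equations as $\tilde\gamma^tQ_j\tilde\gamma=0$, with $Q_1,\dots,Q_c$ upper triangular. Put
$$a=v+1,\qquad b=2v+2,\qquad \ell=v+c+2 .$$
Write the vectors of $E=K^b=K^{v+1}\oplus K^{v+1}$ as pairs $(p,q)$, with coordinates indexed by $0,\dots,v$. Let
$$E_0=\{(p,q):p_0=q_1=\dots=q_v=0\},$$
a coordinate subspace of dimension $a$. Let $\iota$ be the $b\times a$ matrix of its inclusion, so that $\iota^t\iota=I_a$.

Let $T_1,\dots,T_\ell$ be the following endomorphisms of $E$:

* the identity $T_1$;
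* the projection $T_2(p,q)=(p,0)$;
* the maps $(p,q)\mapsto(0,Qp)$, where $Q$ is one of $Q_1,\dots,Q_c$ or one of $e_0e_i^t-e_ie_0^t$, $1\le i\le v$.

**Lemma 2.1.** *The $a\times b$ matrices $\Gamma$ over $K$ satisfying*
$$\Gamma\iota=I_a,\qquad \Gamma T_j\iota\Gamma=\Gamma T_j\quad(1\le j\le \ell) \tag{1}$$
*are exactly the $\Gamma_\gamma$ with $\gamma\in X(K)$, where*
$$\iota\Gamma_\gamma(p,q)=\big(p-p_0\tilde\gamma,\ (\tilde\gamma^tq)\,e_0\big).$$
*The map $\gamma\mapsto\Gamma_\gamma$ is affine and injective on $K^v$.*

*Proof.* The first equation says that $\iota\Gamma$ is the projection onto $E_0$ along a complement $Z=\ker\Gamma$. Since $Z$ is the image of $I-\iota\Gamma$, the other equations say that $Z$ is invariant under every $T_j$.

Invariance under $T_2$ means that $Z=Z_1\oplus Z_2$. Such a subspace is a complement of $E_0$ exactly when $Z_1=K\tilde\gamma$ and $Z_2=\{q:\tilde\gamma'^{\,t}q=0\}$ for some $\gamma,\gamma'\in K^v$. It is invariant under $(p,q)\mapsto(0,Qp)$ exactly when $\tilde\gamma'^{\,t}Q\tilde\gamma=0$. The alternating matrices give $\gamma=\gamma'$, and then the $Q_j$ give $\gamma\in X(K)$. The displayed formula is the projection along this $Z$, and it shows the last assertion. ∎

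### 2.1 Idea of the proof

Let $M(x)$ be a square matrix of quadratic forms. A factorization $M=NL$ into matrices of linear forms gives a decomposition of $(x,y)\mapsto(x,M(x)y)$ into two quadratic maps. The first step, Proposition 3.2, produces a matrix $M$ whose factorizations correspond exactly to the solutions of (1).

The difficulty lies in the converse. An arbitrary decomposition need not be linear in $y$, and need not preserve the variables $x$. To control it, we add for each variable $x_i$ a new variable $z_i$ and a component $(1+x_i)^{r+s-2}z_i$. An inner factor of degree $s$ can account for at most $s-1$ of the factors $1+x_i$. A division argument, Lemma 3.4, shows that the other $r-1$ split off already in $K[g]$. This uses up the whole degree of $f$ and forces $\deg_g x_i=1$.

The chain rule then turns a decomposition into a factorization of matrices. For general $r,s$ we multiply $M$ by powers of two polynomials. One has $\deg=1$ and $\deg_g=s$, and the other has $\deg=s$ and $\deg_g=1$. Comparing the two degrees of the determinants shows on which side each of them must lie.

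## 3. Proof of main Theorem

We keep the notation of Section 2. Introduce the $k=3+\ell+2b$ variables
$$x=(x_1,\dots,x_k)=(\lambda,\alpha,\beta,w_1,\dots,w_\ell,\mu_1,\dots,\mu_{2b}).$$
Put $T=\sum_j w_jT_j$ and $\Delta=\mathrm{diag}(\mu_1,\dots,\mu_{2b})$. Consider the matrices of linear forms
$$V=\begin{pmatrix}T\iota\\ \alpha I_a\end{pmatrix},\qquad U_0=\begin{pmatrix}\alpha I_b&-T\iota\end{pmatrix},\qquad U=\begin{pmatrix}U_0\\U_0\end{pmatrix},$$
$$B=\begin{pmatrix}\beta\iota\iota^t-T&0\\0&\beta I_a\end{pmatrix},\qquad C=\begin{pmatrix}\beta\iota^t&0_{a\times a}\end{pmatrix}.$$
None of these five involves $\lambda$ or the $\mu_j$, and $UV=0$.

**Definition 3.1.** Let $m=3b+a$. We define $M$ to be the $m\times m$ matrix of quadratic forms
$$M=\begin{pmatrix}\Delta^2&U(\lambda I+B)\\0&M_0\end{pmatrix},\qquad M_0=\lambda^2I+\lambda B-VC .$$
For $\gamma\in K^v$ we put $\Theta_\gamma=(\Gamma_\gamma\ \ 0_{a\times a})$ and
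$$N_\gamma=\begin{pmatrix}\Delta&U\\0&\lambda I-V\Theta_\gamma\end{pmatrix},\qquad L_\gamma=\begin{pmatrix}\Delta&0\\0&\lambda I+B+V\Theta_\gamma\end{pmatrix}.$$

We have $\det M=\mu_1^2\cdots\mu_{2b}^2\det M_0$, where $\det M_0$ is monic in $\lambda$ and free of the $\mu_j$. In particular $M$ is nonsingular.

**Proposition 3.2.** *If $\gamma\in X(K)$ then $M=N_\gamma L_\gamma$. Conversely, let $M=NL$, where $N,L$ are $m\times m$ matrices of degree at most $1$ over a polynomial ring in $x$ and possibly further variables. Then $L=PL_\gamma$ for a unique $\gamma\in X(K)$ and a unique $P\in GL_m(K)$.*

*Proof.* We first solve the equation
$$\Theta(B+V\Theta)=C \tag{2}$$
for a constant matrix $\Theta=(\Gamma\ \ \Gamma')$ of size $a\times(b+a)$. The coefficient of $\beta$ gives $\Gamma\iota=I_a$ and $\Gamma'=0$. What remains is $\Gamma T\iota\Gamma=\Gamma T$. By Lemma 2.1, the solutions of (2) are the $\Theta_\gamma$ with $\gamma\in X(K)$. The first assertion follows by multiplying out and using $UV=0$.

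Now let $M=NL$. We may replace $(N,L)$ by $(NP^{-1},PL)$ for any $P\in GL_m(K)$. The polynomials $\det N$ and $\det L$ have degree at most $m$, and their product is a form of degree $2m$. So both are forms of degree $m$.

*Step 1: each $\mu_j$ divides $\det N$ exactly once.* Let $\bar N,\bar L$ be obtained by deleting the constant terms and setting every variable other than $\lambda$ and the $\mu_j$ equal to zero. Then
$$\bar N\bar L=\mathrm{diag}(\Delta^2,\lambda^2I).$$
If $\mu_j\nmid\det\bar N$, then by (F1) the $j$-th column of $\bar L$ is divisible by $\mu_j^2$. It is then zero, which is absurd. Arguing with rows gives $\mu_j\mid\det\bar L$ as well. So $\mu_j$ divides $\det\bar N$ exactly once.

Since $\det N$ is a form of degree $m$, it specializes to $\det\bar N$. It is a monomial in the $\mu_j$ times a factor of $\det M_0$, and that factor specializes to a non-zero constant times a power of $\lambda$. The claim follows.

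*Step 2: block form.* For $j\le2b$ we have $Me_j=\mu_j^2e_j$. By Step 1 and (F1), $Le_j$ is $\mu_j$ times a constant vector. These constant vectors are linearly independent, so we may assume $Le_j=\mu_je_j$. Then $Ne_j=\mu_je_j$, and therefore
$$N=\begin{pmatrix}\Delta&N_{12}\\0&N_{22}\end{pmatrix},\qquad L=\begin{pmatrix}\Delta&L_{12}\\0&L_{22}\end{pmatrix},\qquad N_{22}L_{22}=M_0 .$$
Comparing coefficients of $\lambda^2$ shows that the coefficient of $\lambda$ in $L_{22}$ is invertible. Multiplying $L$ on the left by a constant matrix $\left(\begin{smallmatrix}I&*\\0&*\end{smallmatrix}\right)$, we may assume
$$L_{22}=\lambda I+B+\Phi,\qquad L_{12}=\Psi,$$
with $\Phi,\Psi$ free of $\lambda$. Comparing powers of $\lambda$ in the two right-hand blocks of $M=NL$ gives $N_{22}=\lambda I-\Phi$ and $N_{12}=U$, together with
$$\Phi(B+\Phi)=VC,\qquad \Delta\Psi+U\Phi=0. \tag{3}$$

*Step 3: solving (3).* For $j\le b$, the $j$-th row of $U_0\Phi$ occurs twice in $U\Phi$, so it is divisible by $\mu_j\mu_{j+b}$. Its degree in the variables $\mu$ is at most $1$, so it is zero. Thus $U_0\Phi=0$ and $\Psi=0$.

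Let $\Phi'$ consist of the first $b$ rows of $\Phi$, and $\Phi''$ of the last $a$. Then $\alpha\Phi'=T\iota\Phi''$. Since $T_1=I$, the determinant of $T$ is a non-zero polynomial in the $w_j$. Hence $\alpha$ divides $\Phi''$. So $\Phi''=\alpha\Theta$ with $\Theta$ constant, and $\Phi=V\Theta$. As $V$ is injective, the first equation of (3) becomes (2). We conclude that $L=L_\gamma$ with $\gamma\in X(K)$.

Finally, suppose $PL_\gamma=L_{\gamma'}$. The terms in $\lambda$ and the $\mu_j$ give $P=I$. Hence $\Theta_\gamma=\Theta_{\gamma'}$ and $\gamma=\gamma'$. ∎

We can now define the map. Add variables $x_0$, $z=(z_0,\dots,z_k)$ and $y=(y_1,\dots,y_m)^t$, and let $S=K[x_0,x,z,y]$. The number of variables is
$$2(k+1)+m=17v+2c+27=n.$$
Put
$$\xi_0=x_0-x_1^s,\qquad \xi_i=x_i\ \ (1\le i\le k),\qquad t_i=1+\xi_i\ \ (0\le i\le k),$$
$$\zeta_0=z_0,\qquad \zeta_i=t_i^{s-1}z_i\ \ (1\le i\le k).$$
Let $A=K[x_0,\dots,x_k]=K[\xi_0,\dots,\xi_k]$. The polynomials $t_0,\dots,t_k,\xi_0,x_0$ are irreducible and pairwise coprime. None divides $\det M$, whose factors are forms in $x_1,\dots,x_k$.

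**Definition 3.3.** We define
$$h=\Big(\xi_0,\dots,\xi_k;\ \ t_0^{r-1}\zeta_0,\dots,t_k^{r-1}\zeta_k;\ \ \xi_0^{r-2}x_0^{s-2}My+\xi_0^re_1\Big).$$
For $\gamma\in K^v$ we define
$$g_\gamma=\big(\xi;\ \zeta;\ x_0^{s-2}L_\gamma y\big),$$
$$f_\gamma(\xi;\zeta;u)=\Big(\xi;\ \big((1+\xi_i)^{r-1}\zeta_i\big)_{i};\ \xi_0^{r-2}N_\gamma(\xi_1,\dots,\xi_k)\,u+\xi_0^re_1\Big),$$
where in the last formula $\xi,\zeta,u$ are read as independent variables.

The term $\xi_0^r$ has degree $rs$ and all other displayed terms of $h$ have smaller degree, so $\deg h=rs$. Over the fraction field of $A$, the last two groups of components form an invertible affine map in $(z,y)$. So $h$ is birational. Clearly $\deg f_\gamma=r$ and $\deg g_\gamma=s$. By Proposition 3.2, $h=f_\gamma\circ g_\gamma$ for $\gamma\in X(K)$.

For the next three statements, $(f,g)$ is an arbitrary decomposition of $h$ of type $(r,s)$, and $R=K[g]$. Note that $A\subseteq R\subseteq S$.

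**Lemma 3.4.** *If $t_i^ez_i\in R$ and $e\deg t_i\ge s$, then $t_i^{e-1}z_i\in R$.*

*Proof.* Write $t=t_i$. Let $R_0\subseteq R$ be the algebra generated by $t^ez_i$ and the $n-1$ components of $h$ other than $t^{r-1}\zeta_i$. Every element of $S$ can be multiplied into $R_0$ by a non-zero element of $A$. In particular $R_0$ is a polynomial ring on these $n$ generators.

The $n-2$ generators other than $\xi_i$ and $t^ez_i$ remain algebraically independent modulo $t$. Indeed, the $\xi_j$ with $j\ne i$ are coordinates on $A/tA$. The remaining generators are affine in $y$ and the $z_j$ with $j\neq i$, with a determinant prime to $t$. Therefore
$$tS\cap R_0=(t,\,t^ez_i)R_0 .$$

Since $t$ is irreducible in $S$, it is irreducible in the polynomial ring $R$. So $\mathfrak p=tR\cap R_0$ is prime, and
$$tR_0\subseteq\mathfrak p\subseteq(t,\,t^ez_i)R_0 .$$
The outer ideals are primes of heights $1$ and $2$, so $\mathfrak p$ is one of them. If it is the larger one, then $t^ez_i\in tR$ and we are done.

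Suppose instead that $\mathfrak p=tR_0$. Given $j$, choose $0\ne q\in A$ of least degree with $qg_j\in R_0$. If $q=tq'$, then $qg_j\in\mathfrak p=tR_0$, so $q'g_j\in R_0$, contrary to minimality. Hence $t\nmid q$.

The derivation $\partial=\partial/\partial z_i$ kills every generator of $R_0$ except $t^ez_i$, so $\partial R_0\subseteq t^eS$. Thus $t^e$ divides $q\,\partial g_j$, and so it divides $\partial g_j$. Since $\deg\partial g_j<s\le e\deg t$, we get $\partial g_j=0$ for every $j$. Then $\partial R=0$, contradicting $t^ez_i\in R$. ∎

**Lemma 3.5.** *Up to equivalence, $g=(\xi;\zeta;u)$ for some $u\in S^m$.*

*Proof.* Apply Lemma 3.4 repeatedly to the component $t_i^{r-1}\zeta_i$. Since $\deg t_0=s$ and $\deg t_i=1$ for $i\geq1$, this gives $\zeta_i\in R$ for all $i$. Hence
$$(r-1)\deg_g t_i+\deg_g\zeta_i=\deg_g(t_i^{r-1}\zeta_i)\le r .$$
Neither $t_i$ nor $\zeta_i$ is constant, so $\deg_g\xi_i=\deg_g\zeta_i=1$. The $\xi_i$ and $\zeta_i$ are algebraically independent, so they are part of an affine coordinate system of $R$. ∎

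**Proposition 3.6.** *Up to equivalence, $g=(\xi;\zeta;u)$ with $\partial u/\partial y=x_0^{s-2}L_\gamma$ for some $\gamma\in X(K)$.*

*Proof.* Take $g$ as in Lemma 3.5, and differentiate the last $m$ components of $h=f\circ g$ with respect to $y$. We obtain
$$\xi_0^{r-2}x_0^{s-2}M=N'L'. \tag{4}$$
Here $L'=\partial u/\partial y$ has $\deg L'\le s-1$, and $N'$ is an $m\times m$ matrix over $R$ with $\deg_gN'\le r-1$. By unique factorization in $S$,
$$\det L'=\xi_0^{\,i}\,x_0^{\,m(s-2)-j}\,\delta,\qquad \det N'=\xi_0^{\,m(r-2)-i}\,x_0^{\,j}\,\delta',$$
with $i,j\ge0$ and $\delta\delta'=\det M$.

We have $\deg\xi_0=s$ and $\deg_g\xi_0=1$. Since $x_0=\xi_0+\xi_1^s$, we have $\deg_gx_0=s$. Also $\deg_g\delta'=\deg\delta'$, because $\delta'$ is a form in $\xi_1,\dots,\xi_k$. The bounds $\deg\det L'\le m(s-1)$ and $\deg_g\det N'\le m(r-1)$ therefore read
$$si-j+\deg\delta\le m,\qquad sj-i+\deg\delta'\le m .$$
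Adding them gives $(s-1)(i+j)\le0$. So $i=j=0$ and $\deg\delta=\deg\delta'=m$.

Thus $x_0\nmid\det N'$ and $\xi_0\nmid\det L'$. Applying (F1) to (4), we can write $L'=x_0^{s-2}L$ and $N'=\xi_0^{r-2}N$ over $S$. Then $M=NL$ and $\deg L\le1$. Since $\det L=\delta$ has degree $m$, the linear part of $L$ is nonsingular, and (F2) gives $\deg N=1$. By Proposition 3.2, $L=PL_\gamma$ with $\gamma\in X(K)$. Replace $u$ by $P^{-1}u$. ∎

This already shows that $h$ has a decomposition only if $X(K)\neq\emptyset$. It remains to recover $u$ from its derivative, which takes some care in positive characteristic.

*Proof of Theorem 1.* The construction commutes with field extensions, so we may take $K'=K$. Let $g=(\xi;\zeta;u)$ be as in Proposition 3.6, and put
$$q=u-x_0^{s-2}L_\gamma y .$$
We show that the entries of $q$ are affine functions of $\xi$ and $\zeta$. It then follows that $g$ is equivalent to $g_\gamma$.

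The Jacobian
$$J_g=(t_1\cdots t_k)^{s-1}x_0^{m(s-2)}\det L_\gamma$$
is prime to $\xi_0$. Using $(\xi,z,y)$ as coordinates of $S$, we see from (F3) that the components of $g$ other than $\xi_0$ are algebraically independent modulo $\xi_0$. So $\xi_0S\cap R=\xi_0R$.

The vector $\xi_0^{r-2}x_0^{s-2}My$ lies in $R^m$ and has $\deg_g\le r$. Hence $x_0^{s-2}My$ lies in $R^m$ and has $\deg_g\le2$. Write
$$x_0^{s-2}My=\Pi(u)+N^*u+q^*. \tag{5}$$
Here $\Pi$ is a vector of quadratic forms over $K$. The entries of $N^*$ and $q^*$ lie in $K[\xi,\zeta]$, with $\deg_gN^*\le1$ and $\deg_gq^*\le2$.

Let $\bar u$ be the homogeneous part of $u$ of degree $s$. The matrix $\partial\bar u/\partial y=x_0^{s-2}L_\gamma$ is nonsingular, so the entries of $\bar u$ are algebraically independent over $K(x_0,x,z)$. The left side of (5) has degree $s+1<2s$. The part of degree $2s$ of (5) is thus a system of relations on $\bar u$ over $K[x_0,x,z]$, with quadratic part $\Pi(\bar u)$. Hence $\Pi=0$.

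Differentiating (5) with respect to $y$ now gives $M=N^*L_\gamma$. So $N^*=N_\gamma$, and (5) becomes
$$N_\gamma q=-q^* .$$
Therefore $\det N_\gamma\cdot q$ has entries in $K[\xi,\zeta]$, and $q$ is free of $y$. A polynomial $\sum_\nu p_\nu z^\nu$, with $p_\nu\in A$, lies in $K[\xi,\zeta]$ exactly when each $p_\nu$ is divisible by $\prod_{i\ge1}t_i^{(s-1)\nu_i}$. Since $\det N_\gamma\in A$ is prime to the $t_i$, the entries of $q$ lie in $K[\xi,\zeta]$. Applying (F2) in that ring gives $\deg_gq\le1$, as required.

If $g_\gamma$ and $g_{\gamma'}$ are equivalent, differentiating with respect to $y$ gives $L_{\gamma'}=PL_\gamma$ with $P\in GL_m(K)$. So $\gamma=\gamma'$ by Proposition 3.2.

Finally, $UB$ and $VC$ are affine in $T$, so the coefficients of $h$ are integral affine-linear functions of the entries of the $Q_j$. For fixed $r,s$, the explicit formulas above can be expanded in polynomial time. ∎

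## 4. Applications

We now derive the corollaries of the introduction, and then turn to the geometric consequences.

### 4.1 The complexity of decomposition

In the decision problems the input is given by its coefficients. These lie in a fixed effective subring of $K$, such as the prime ring, while solutions and factors are sought over $K$.

*Proof of Corollary 2.* A system of equations can be made quadratic in polynomial time by adding an unknown for each intermediate product. Theorem 1 then reduces the first problem to the second. Conversely, $h=f\circ g$ is a system of equations in the coefficients of $f$ and $g$. It has polynomial size when $r$ and $s$ are fixed. ∎

**Example 4.1.** Over any field, 3-SAT reduces to solving polynomial equations, by means of the equations $\gamma_i^2=\gamma_i$. So decomposition is NP-hard over every field. Over a finite field the pair $(f,g)$ is a certificate, and the problem is NP-complete. This includes writing a quartic map over $\mathbb F_{2^e}$ as a composition of two quadratic maps. Over $\mathbb R$ the problem is complete for the existential theory of the reals.

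**Example 4.2.** Solvability of polynomial equations is undecidable over $\mathbb R(t)$, with coefficients in $\mathbb Z[t]$, by Denef [3]. It is undecidable over $\mathbb F_q(t)$, with coefficients in $\mathbb F_q[t]$, by Pheidas [16] and Videla [21]. Hence decomposition of type $(r,s)$ is undecidable over these fields.

For number fields we use the following result. A subset of a ring is *Diophantine* if it is a coordinate projection of the solution set of a finite system of polynomial equations over that ring.

**Theorem 4.3** (Bhargava and Burungale, [1] for $\mathbb Q$ and [2] in general). *For every number field $K$, the set $\mathbb Z$ is Diophantine in $K$.*

**Corollary 4.4.** *Let $K$ be a number field, let $r,s\ge2$, and let $\Sigma\subseteq\mathbb Z$ be recursively enumerable. There are $n$ and polynomial maps $h',h'':\mathbb A^n_K\to\mathbb A^n_K$ with the following property. For every $\tau\in K$, the map $h'+\tau h''$ is birational of degree $rs$, and it has a decomposition of type $(r,s)$ over $K$ if and only if $\tau\in\Sigma$.*

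*Proof.* By the Davis-Putnam-Robinson-Matiyasevich theorem [13], $\Sigma$ is Diophantine in $\mathbb Z$. By Theorem 4.3 it is Diophantine in $K$. So it is the set of first coordinates of the solutions over $K$ of a fixed quadratic system. Add the equation $\gamma_1=\tau$ and apply Theorem 1. The resulting map depends affinely on $\tau$. ∎

Taking $\Sigma$ non-recursive proves Corollary 3.

### 4.2 Varieties of decompositions

For dominant $h$, the class of $(f,g)$ is determined by the vector space $W_g=\langle1,g_1,\dots,g_n\rangle$. So $\mathrm{Dec}_{r,s}(h)$ is a subset of the Grassmannian of $(n+1)$-dimensional spaces of polynomials of degree at most $s$.

**Corollary 4.5.** *Let $K$ be algebraically closed and $r,s\ge2$. Every affine algebraic set over $K$ is isomorphic to $\mathrm{Dec}_{r,s}(h)$, with its reduced structure, for some birational $h$.*

*Proof.* Consider the $n+1$ monomials
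$$1,\quad x_i,\quad z_i,\quad x_0^{s-2}\mu_jy_j\ \ (j\le2b),\quad x_0^{s-2}\lambda y_j\ \ (j>2b).$$
Their coefficients in $1$ and in the components of $g_\gamma$ form an identity matrix. So $\gamma\mapsto W_{g_\gamma}$ is an injective affine map from $\mathbb A^v$ to a standard chart of the Grassmannian. By Theorem 1, it maps $X$ onto $\mathrm{Dec}_{r,s}(h)$. ∎

### 4.3 Cremona transformations

The algorithms cited in the introduction work with homogeneous maps. For these, a decomposition consists of forms of degrees $r$ and $s$, taken up to linear changes of the intermediate coordinates.

Let $h$ be as in Theorem 1, let $\theta$ be a new variable, and put
$$H=\big(\theta^{rs},\ \theta^{rs}h(\,\cdot\,/\theta)\big).$$
Since $\deg h=rs$, these forms have no common factor. They define a Cremona transformation of $\mathbb P^n$ of degree $rs$.

**Corollary 4.6.** *Consider decompositions $H=F\circ G$ over $K$, where $F$ and $G$ consist of $n+1$ forms of degrees $r$ and $s$. Their classes are in bijection with $X(K)$. Consequently, Table 1.1 also applies to deciding whether a Cremona transformation of degree $rs$ is a product of Cremona transformations of degrees $r$ and $s$.*

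*Proof.* We show that $\theta^s$ lies in the span of $G_0,\dots,G_n$. Let $\pi$ be an irreducible factor of $F_0$, of degree $e$. From $F_0(G)=\theta^{rs}$ we get $\pi(G)=\kappa\theta^{es}$ with $\kappa\in K^*$.

Set $\theta=1$ and $p_i=G_i/G_0$. The components $h_i=F_i(G)/F_0(G)$ lie in $K(p_1,\dots,p_n)$. As $h$ is birational, this is the whole fraction field of $S$. In particular the $p_i$ are algebraically independent, and $G_0\in K(p_1,\dots,p_n)$. Thus
$$\pi(1,p_1,\dots,p_n)=\kappa G_0^{-e}$$
is a constant times an $e$-th power in $K(p_1,\dots,p_n)$. But $\pi(1,p_1,\dots,p_n)$ is irreducible, unless $\pi$ is a scalar multiple of the first variable. In both cases $e=1$.

After a linear change we therefore have $G_0=\theta^s$, and then $F_0$ is the $r$-th power of the first variable. So homogenization and dehomogenization identify the classes of decompositions of $H$ with those of $h$, and Theorem 1 applies. Since $H$ is birational without common factor, so are $F$ and $G$. ∎

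## 5. A word on maps without base points

The maps constructed above contract hypersurfaces. In this last section we show that the situation changes completely for endomorphisms of projective space.

Let $K$ have characteristic zero, and let now $S=K[x_1,\dots,x_n]$. Let $h=(h_1,\dots,h_n)$ consist of forms of degree $rs$ with no common zero in $\mathbb P^{n-1}(\bar K)$. Decompositions are homogeneous, as in Section 4.3.

**Definition 5.1.** For a form $J$, let $W(J)$ be the vector space of forms $q$ of degree $s$ such that $J$ divides
$$dq\wedge dh_1\wedge\dots\wedge\widehat{dh_i}\wedge\dots\wedge dh_n$$
for every $i$.

**Proposition 5.2.** *If $h=f\circ g$, then $J_g$ divides $J_h$ and $\langle g_1,\dots,g_n\rangle=W(J_g)$.*

*Proof.* By the chain rule, $J_g$ divides the Jacobian of any $n$ elements of $K[g]$. This gives the first claim and one inclusion.

Let $q\in W(J_g)$, and write $dq=\sum_i c_i\,dg_i$. The $c_i$ are homogeneous rational functions of degree $0$, with poles only along $J_g=0$. Let $\pi$ be an irreducible factor of $J_g$, of multiplicity $j$.

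The map $h$ is finite, so its restriction to $\{\pi=0\}$ is generically an immersion. After renumbering, $dh_1,\dots,dh_{n-1}$ are therefore independent modulo $\pi$. Complete them by a form $\eta$ to a basis of the $1$-forms over the discrete valuation ring $S_{(\pi)}$. The submodule spanned by the $dg_i$ contains $dh_1,\dots,dh_{n-1}$ and has colength $j$. So it is spanned by
$$dh_1,\dots,dh_{n-1},\ \pi^j\eta .$$
Since $\pi^j$ divides $dq\wedge dh_1\wedge\dots\wedge dh_{n-1}$, this submodule contains $dq$.

Hence the $c_i$ have no poles, so they are constants. Euler's identity gives $q=\sum_i c_ig_i$. ∎

**Corollary 5.3.** *Fix $r,s\geq2$, and let $h$ be as above with $K=\mathbb Q$.*

1. *There are at most $2^{n(rs-1)}$ classes of decompositions of $h$, and they can all be computed.*
2. *A randomized algorithm finds, with high probability, all those in which $J_g$ is irreducible. It uses $n^{O(1)}$ arithmetic operations and one factorization of a bivariate polynomial of degree $O(n)$.*

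*Proof.* The form $J_h$ has degree $n(rs-1)$, so it has at most $2^{n(rs-1)}$ divisors up to scalars. For each divisor $J$, compute $W(J)$ by linear algebra. If it has dimension $n$, take a basis $g$ and try to solve $h=f\circ g$, which is a linear system in the coefficients of $f$. By Proposition 5.2 this finds every decomposition.

For the second part, note that $J_h$ can be evaluated with $n^{O(1)}$ operations. The algorithm of Kaltofen and Trager [11] then produces, within the stated cost, evaluation procedures for its irreducible factors. For such a factor $J$, we impose the conditions of Definition 5.1 only along random lines $p+tp'$. Each line gives $n^{O(1)}$ linear conditions on $q$, which are found by interpolation and are satisfied by $W(J)$.

Suppose that $J$ does not divide a polynomial $P$. Then the pseudo-remainder of $P(p+tp')$ by $J(p+tp')$, with respect to $t$, is a non-zero polynomial in $p,p',t$. Otherwise, setting $t=0$ would show that $J(p)$ divides $J(p')^eP(p)$ for some $e$. In our situation this pseudo-remainder has degree $n^{O(1)}$.

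By the Schwartz-Zippel lemma, as long as the solution space is larger than $W(J)$, a new random line lowers its dimension with high probability. So $\binom{n+s-1}{s}$ lines suffice, and we finish as in the first part. ∎

**Remark 5.4.** For $n\ge3$, a general $g$ has irreducible Jacobian. Indeed, $g\mapsto Dg(p)$ is onto the space of matrices for each $p\neq0$. By generic smoothness [10, III.10.7], the hypersurface $\{J_g=0\}\subset\mathbb P^{n-1}$ is singular only where $Dg$ has corank at least $2$. This locus is empty or of codimension $4$, whereas a reducible or non-reduced hypersurface is singular in codimension at most $2$.

So Corollary 5.3 recovers a general inner factor in all degrees, whatever the base-point-free outer factor may be. We do not know whether every map without base points can be decomposed in polynomial time.
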